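\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{On the Hausdorff dimension of the set of lattices\\ with a given weak uniform Diophantine exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gl}{\textup{GL}}
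\newcommand{\Sl}{\textup{SL}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\maketitle

\begin{abstract}
  For every $d\geq2$ and every $w\in[0,+\infty]$ we compute the Hausdorff dimension of the set of lattices in $\R^d$ whose weak uniform Diophantine exponent equals $w$.
\end{abstract}

\section{Diophantine exponents and their level sets}

For $\vec x\in\R^d$ we write $|\vec x|=\max_i|x_i|$ and $\Pi(\vec x)=|x_1\cdots x_d|^{1/d}$. With a full-rank lattice $\La\subset\R^d$ one associates the nonincreasing function
\[
  \psi_\La(t)=\min\big\{\Pi(\vec x)\,\big|\,\vec x\in\La,\ 0<|\vec x|\leq t\big\}.
\]
Its rate of decay is measured by two exponents.

\begin{definition}
  The \emph{regular} and the \emph{weak uniform Diophantine exponents} of $\La$ are, respectively,
  \begin{align*}
    \omega(\La)&=\sup\Big\{\gamma\in\R\,\Big|\,\liminf_{t\to+\infty}t^\gamma\psi_\La(t)<+\infty\Big\},\\
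    \bar\omega(\La)&=\sup\Big\{\gamma\in\R\,\Big|\,\limsup_{t\to+\infty}t^\gamma\psi_\La(t)<+\infty\Big\}.
  \end{align*}
\end{definition}

The exponent $\bar\omega$ was introduced by German in \cite{german_triviality}. Both exponents are nonnegative by Minkowski's theorem. Moshchevitin \cite{moshchevitin_spectrum} proved that $\omega$ takes all the values in $[0,+\infty]$. Developing his method, German \cite{german_spectrum} obtained the same for $\bar\omega$.

\begin{theorem}[German]\label{t:german}
  For every $d\geq2$ and every $w\in[0,+\infty]$ there is a full-rank lattice $\La\subset\R^d$ with $\bar\omega(\La)=w$.
\end{theorem}

For $d=2$, Moshchevitin \cite{moshchevitin_weak} then bounded $\omega$ from below in terms of $\bar\omega$. As far as we know, the size of the level sets of $\bar\omega$ has not been determined, even for $d=2$. We determine it for all $d$ and $w$.

The space of lattices $\Gl(d,\R)/\Gl(d,\Z)$ is a manifold of dimension $d^2$. We call $\La$ \emph{irrational} if $\Pi$ does not vanish on $\La\backslash\{\vec 0\}$. The other lattices form a countable union of hypersurfaces and trivially have $\bar\omega=+\infty$. Set
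\[
  c(w)=
  \begin{cases}
    \dfrac{4w}{(1+w)^2}\,, & 0\leq w\leq1,\\[3mm]
    2-\dfrac1w\,, & 1\leq w\leq+\infty.
  \end{cases}
\]
This function is continuous and strictly increasing. Our main result strengthens Theorem \ref{t:german} as follows.

\begin{theorem}\label{t:main}
  Let $d\geq2$ and $w\in[0,+\infty]$. In every nonempty open subset of the space of lattices, the irrational lattices with $\bar\omega(\La)=w$ form a set of Hausdorff dimension
  \[
    d^2-c(w).
  \]
  The same holds for the irrational lattices with $\bar\omega(\La)\geq w$.
\end{theorem}

For finite $w$ the equality $\bar\omega(\La)=w$ already implies irrationality. The set of all lattices with $\bar\omega(\La)=+\infty$ has dimension $d^2-1$, while its irrational part has dimension $d^2-2$.

For $w\leq1$ the dimension equals $d^2-1+\big(\frac{1-w}{1+w}\big)^2$. The last summand is the dimension found by Bugeaud and Liao \cite{bugeaud_liao} for uniform approximation related to $b$-ary expansions. The optimisation in Lemma \ref{l:optimisation} and the choice of scales for $w<1$ in Section \ref{sec:construction} follow theirs. The main difficulty here is the upper bound for $d\geq3$. Small values of $\Pi$ at different lattice points are not independent events, since a single rational subspace can produce many of them.

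We use dyadic boxes, as in \cite{moshchevitin_spectrum} and \cite{german_spectrum}. Lemma \ref{l:martingale} is a form of the martingale description of Hausdorff dimension, see \cite{lutz}. Lemma \ref{l:one_box} is close in spirit to the estimates for excursions into the cusp in \cite{kklm}.

Sections \ref{sec:boxes}--\ref{sec:typical} contain the tools. In Section \ref{sec:metric} we prove the key statement on the independence of two lattice points. The upper bound is obtained in Sections \ref{sec:upper_main} and \ref{sec:upper_rest}, and the measure giving the lower bound is built in Section \ref{sec:construction}. Theorem \ref{t:main} is deduced in Section \ref{sec:proof}.

\section{Boxes and hyperbolic minima}\label{sec:boxes}

Logarithms are to base $2$, and $y_+=\max(y,0)$. A \emph{box} is a set
\[
  B=\big\{\vec x\in\R^d\,\big|\,|x_i|\leq2^{u_i},\ i=1,\ldots,d\big\},\qquad u_1,\ldots,u_d\in\Z.
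\]
We attach to it the numbers
\begin{gather*}
  h=\max_iu_i,\qquad H=dh,\qquad D_i=h-u_i,\qquad R=\max_iD_i,\\
  p=-\sum_iu_i,\qquad a=R-p,\qquad \delta=H-a=\sum_iD_i-\max_iD_i.
\end{gather*}
We write $p(B)$, $R(B)$ and so on when the box must be named. Primes and the indices $j,k,l$ are inherited from the box, so that $a'=a(B')$ and $p_k=p(B_k)$. Note that $\vol B\asymp2^{-p}$, and that $\delta$ is nonnegative and nondecreasing in each $D_i$. Informally, a lattice point in $B$ imposes $p$ conditions on the binary digits of a basis of the lattice, and all of them concern the first $R$ digits.

The \emph{truncation} $B^{(r)}$, $r\geq0$, is the box with the same $h$ and with $D_i$ replaced by $\min(D_i,r)$. It satisfies $\delta(B^{(r)})\leq\delta$ and
\begin{equation}\label{eq:truncation}
  \min(p,r-H)\leq p(B^{(r)})\leq r-a,
  \qquad
  p(B^{(r)})=r-a\ \text{ if }\ \delta\leq r\leq R.
\end{equation}
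The \emph{dual} box $B^\ast$ has the exponents $-u_i$. Thus $R(B^\ast)=R(B)$ and $p(B^\ast)=-p(B)$.

The number of lattice points in a symmetric convex body with successive minima $\lambda_i$ is $\asymp\prod_i\max(1,\lambda_i^{-1})$. So a bounded dilation changes this number by a bounded factor. If the body contains a nonzero lattice point, a dilation by $N\geq1$ multiplies it by $\gg N$. Together with Mahler's theorem on the minima of polar bodies (see \cite{cassels}), the same formula gives
\begin{equation}\label{eq:duality}
  \#(\La\cap B)\asymp2^{-p(B)}\,\#(\La^\ast\cap B^\ast)
\end{equation}
for lattices of covolume $\asymp1$, where $\La^\ast$ is the dual lattice.

\begin{definition}
  A lattice point $\vec x$ \emph{fits} $B$ if it is primitive, $\vec x\in B$, $|\vec x|>2^{h-1}$, and $|x_i|>2^{u_i-1}$ for every $i$ with $D_i<R$.
\end{definition}

A point that fits $B$ also fits all its truncations.

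\begin{lemma}\label{l:chain}
  Let $\La$ be irrational and $\bar\omega(\La)>w>0$. Then there are points $\vec x_k\in\La$ fitting boxes $B_k$, $k\geq1$, such that
  \[
    h_{k+1}\geq h_k+2,\qquad p_k=wH_{k+1}+O(1).
  \]
\end{lemma}

\begin{proof}
  There are infinitely many integers $h$ with $\psi_\La(2^h)<\psi_\La(2^{h-1})$. In each maximal run of consecutive such integers keep every second one, including the last one if the run is finite. We get a sequence with $h_{k+1}\geq h_k+2$ and $\psi_\La(2^{h_k})=\psi_\La(2^{h_{k+1}-2})$.

  Let $\vec x_k$ be a point at which $\psi_\La(2^{h_k})$ is attained (a hyperbolic minimum, in the terminology of \cite{german_spectrum}). It fits the box with $u_i=\lceil\log|x_{k,i}|\rceil$, and for large $k$ this box has $p\geq wH_{k+1}$. Discard the small $k$, and let $B_k$ be the truncation with the least $r$ for which still $p\geq wH_{k+1}$.
\end{proof}

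\begin{lemma}\label{l:optimisation}
  Let $0<w<1$, $c=c(w)$, and $0<\eta<1$.
  \begin{enumerate}[\upshape(i)]
    \item If $a,p>0$, $\lambda\geq0$ and $S=p+\lambda a\leq(1-\eta)c(a+p)$, then $wS\geq(\lambda+w\eta)p$.
    \item For boxes as in Lemma \ref{l:chain}, the sum $S_k=p_1+\ldots+p_k$ exceeds $(1-\eta)c(H_k+p_k)$ for infinitely many $k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The conclusion of (i) is equivalent to $S(p-wa)\leq p^2-\eta wap$. If $p\leq wa$, this follows from $S\geq p$. If $p>wa$, it follows from $c(a+p)(p-wa)\leq p^2$, which is the inequality of means for $wa+wp$ and $p-wa$.

  If (ii) fails, the ratios $\lambda_k=S_{k-1}/H_k$ are eventually at most $1$. But (i) gives $\lambda_{k+1}\geq\lambda_k+w\eta-o(1)$, a contradiction.
\end{proof}

\section{Mean values}\label{sec:means}

We work with matrices $A$ and lattices $\La_A=A\Z^d$. Fix a small cube $\cQ\subset\Gl(d,\R)$ and normalise Lebesgue measure by $|\cQ|=1$. Its half-open dyadic subcubes of relative side $2^{-r}$ are said to have \emph{generation} $r$. We write $3Q$ for the cube concentric with $Q$ and three times as large. We take $\cQ$ so small that the entries of $A_1A_2^{-1}-I$ are at most $2^{-r-3}/d$ in absolute value whenever $A_1,A_2\in3Q$ and $Q$ has generation $r$. Then, for $\vec z\in\Z^d$,
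\begin{equation}\label{eq:stability}
  A_1\vec z\in B\quad\implies\quad A_2\vec z\in2B^{(r)},
\end{equation}
and similarly for the dual lattices.

\begin{lemma}\label{l:means}
  Let $d\geq3$.
  \begin{enumerate}[\upshape(i)]
    \item For $n\leq3$, the mean over $A\in3\cQ$ of the number of linearly independent $n$-tuples of points of $\La_A$ in $B_1\times\ldots\times B_n$ is $\ll2^{-p_1-\ldots-p_n}$.
    \item Let the exponents of $B$ and $B'$ be $O(T)$, $T\geq1$, and let $m$ be the largest integer with $2^mB'\subset B$. The mean over $A\in3\cQ$ of the number of pairs formed by a primitive $\vec x'\in\La_A\cap B'$ and a nonzero $\vec y\in\La_A^\ast\cap B^\ast$ is $\ll T2^{p-p'+m_+}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  It suffices to consider the invariant probability measure on unimodular lattices. For $n<d$ the mean in (i) is the product of the volumes, by the theorems of Siegel \cite{siegel} and Rogers \cite{rogers}.

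  For $n=d=3$, fix the first two points and average over the compact orbit of the unipotent group fixing them. The lattice points outside their span become uniformly distributed on the parallel lattice planes. The areas of parallel sections of $B_3$ do not increase away from the origin. Hence the mean number of such points in $B_3$ is at most $\vol B_3$, and we are reduced to $n=2$.

  In (ii), unfold the sum over $\vec x'$ as in Siegel's formula and average over the stabiliser $\Sl(d-1,\R)\ltimes\R^{d-1}$ of $\vec x'$. The nonzero dual points become uniformly distributed on the hyperplanes $\langle\vec x',\vec y\rangle=k$, $k\in\Z$, with density equal to the distance between neighbouring hyperplanes. For $k\neq0$ this comes from the translations, and for $k=0$ from Siegel's formula in dimension $d-1\geq2$. The hyperplanes with $k\neq0$ contribute at most $\vol B^\ast$. The central one contributes $\asymp\vol B^\ast/\max_i(2^{-u_i}|x_i'|)$. Finally, the mean of $1/\max_i(2^{-u_i}|x_i'|)$ over $B'$ is $\ll T2^m$. To see this, keep in the maximum only an index with $u_i-u_i'=m$ and one other index, and integrate.
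\end{proof}

\section{Typical points of a measure}\label{sec:typical}

Let $\mu$ be a probability measure on $\cQ$. For $A\in\cQ$ let $Q_r$ be the cube of generation $r$ containing $A$, and set
\[
  C(r)=\log\frac{\mu(Q_r)}{|Q_r|}\,.
\]
Real values of $r$ are rounded down. Clearly, $C(0)=0$ and $C(r+1)\leq C(r)+d^2$. By Frostman's lemma (see \cite{mattila}), an analytic subset of $\cQ$ of Hausdorff dimension greater than $d^2-c$ carries a measure $\mu$ such that
\begin{equation}\label{eq:frostman}
  C(r)\leq(1-2\eta)cr+O(1)
\end{equation}
for some small $\eta>0$. Thus, upper bounds for the dimension follow from lower bounds for $C$.

A \emph{test function} is a nonnegative function $F$ on the cubes of some generation. We denote by $\langle F\rangle_Q$ its mean over the subcubes of $Q$.

\begin{lemma}\label{l:martingale}
  Suppose that for each positive integer $T$ we are given $T^{O(1)}$ test functions of generations $O(T)$. Then for $\mu$-almost every $A$, all large $T$, each of these functions $F$, of generation $r_2$ say, and each $r_1\leq r_2$, we have
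  \[
    \log F(Q_{r_2})\leq\log\langle F\rangle_{Q_{r_1}}+C(r_2)-C(r_1)+O(\log T).
  \]
\end{lemma}

\begin{proof}
  With the convention $0/0=0$, summation over the cubes gives
  \[
    \int\frac{F(Q_{r_2})}{\langle F\rangle_{Q_{r_1}}}\,2^{C(r_1)-C(r_2)}\,d\mu\leq1.
  \]
  It remains to apply Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

Each test function used below is specified by boundedly many integers of size $O(T)$. We fix a matrix $A$ for which Lemma \ref{l:martingale} holds with all these functions, call it \emph{typical}, and set $\La=\La_A$. We write $X\gtrsim X'$ if $X\geq X'-o(T)$ as $T\to\infty$, uniformly over all generations and exponents of boxes of size $O(T)$.

Taking $F=1$, we get $C(r_2)\geq C(r_1)-O(\log T)$ for $r_2\geq r_1$. Next, set
\[
  \cZ(B,Q)=\big\{\vec z\in\Z^d\,\big|\,A_1\vec z\text{ fits }B\text{ for some }A_1\in Q\big\}.
\]
Let $d\geq3$ and $n\leq3$, and let $F(Q)$ count the linearly independent tuples in $\prod_{j\leq n}\cZ(B_j,Q)$. Then \eqref{eq:stability} and Lemma \ref{l:means}(i) give
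\begin{equation}\label{eq:independent}
  C(r)\gtrsim p(B_1^{(r)})+\ldots+p(B_n^{(r)})
\end{equation}
whenever linearly independent points of $\La$ fit $B_1,\ldots,B_n$.

To go beyond three points we use the quantity
\[
  Y(B,r)=C(r)-p(B^{(r)})-\log\#\cZ(B,Q_r),
\]
defined when some point of $\La$ fits $B$. One may think of it as the part of $C(r)$ that is not explained by this point. Evidently,
\begin{equation}\label{eq:Y_and_C}
  C(r)\geq p(B)+Y(B,r)\qquad\text{for }r\geq R(B).
\end{equation}
If $\vec z\in\cZ(B,Q_{r_1})$, then $|\vec z|\asymp2^h$. Considering the rows separately, we see that the proportion of $A_1\in Q_{r_1}$ with $A_1\vec z\in2B^{(r_2)}$ is $\ll2^{p(B^{(r_1)})-p(B^{(r_2)})}$. So Lemma \ref{l:martingale} with $F=\#\cZ(B,\cdot)$ gives
\begin{equation}\label{eq:Y_monotone}
  Y(B,r_2)\geq Y(B,r_1)-O(\log T)\qquad\text{for }r_2\geq r_1.
\end{equation}
Finally, \eqref{eq:stability} and \eqref{eq:duality} show that
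\begin{equation}\label{eq:Y_clean}
  Y(B,r)\geq C(r)-O(1)\qquad\text{if }\ \La^\ast\cap(B^{(r)})^\ast=\{\vec0\}.
\end{equation}
The map $A\mapsto(A^\top)^{-1}$ is bi-Lipschitz on $3\cQ$. Hence \eqref{eq:Y_and_C}--\eqref{eq:Y_clean} also hold with the roles of $\La$ and $\La^\ast$ interchanged, with the same function $C$.

\begin{lemma}\label{l:one_box}
  Let $0\leq\lambda\leq1/2$ and $\liminf_{r\to\infty}C(r)/r\geq\lambda$.
  \begin{enumerate}[\upshape(i)]
    \item If $p\geq0$ and $B$ contains a nonzero point of $\La$ or $\La^\ast$, then $C(R)\gtrsim p+\lambda a$.
    \item If a point of $\La$ fits $B$, then $Y(B,r)\gtrsim\min(C(r),\lambda a)$ for all $r\geq0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (i) we may also assume that a point fits $B$. Indeed, take a primitive $\vec x\in B$, set $g=\lceil\log|\vec x|\rceil$, and replace each $u_i$ by $\max\big(\lceil\log|x_i|\rceil,\min(g,h-R)\big)$. Then $R$ decreases by at most $h-g$, and $p$ increases by at least $h-g$. So $p+\lambda a=(1-\lambda)p+\lambda R$ does not decrease.

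  By symmetry, let the point belong to $\La$. Let $r_1\geq0$ be the least integer such that either $r_1\geq a-\sqrt T$, or the box $E=(B^{(r_1)})^\ast$ contains a nonzero point of $\La^\ast$. We have $Y(B,0)\geq-O(1)$. By \eqref{eq:Y_clean} and \eqref{eq:Y_monotone},
  \[
    Y(B,r)\geq C(\min(r,r_1))-O(\log T).
  \]
  In view of \eqref{eq:Y_and_C}, both statements follow from $C(r_1)\gtrsim\lambda a$.

  If $r_1\geq a-\sqrt T$, this holds by assumption. Otherwise $R(E)=r_1$ and $p(E)\geq a-r_1>\sqrt T$ by \eqref{eq:truncation}. Then (i) for $E$ yields
  \[
    C(r_1)\gtrsim\lambda r_1+(1-\lambda)p(E)\geq\lambda a.
  \]
  So we repeat the argument with $E$. For $p\geq0$ we have $R(E)\leq R(B)-\sqrt T$. Hence the process stops after $O(\sqrt T)$ steps, and each step but the last loses only $O(\log T)$.
\end{proof}

\section{Main metric lemma}\label{sec:metric}

The next lemma shows that the conditions imposed by a new lattice point add to those imposed by the previous point and to those present in an early generation $r_0$.

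\begin{lemma}\label{l:main}
  Let $d\geq3$ and $\liminf_{r\to\infty}C(r)/r\geq1/2$. Let points of $\La$ fit $B'$ and $B$, where $|h-h'|\geq2$ and $a'\leq a$. Set
  \[
    \sigma=\min(\delta,\delta'),\qquad M=\tfrac23a+\tfrac13a'-\sigma.
  \]
  Then for $r\geq R'$ and $0\leq r_0\leq r$ the following holds.
  \begin{enumerate}[\upshape(i)]
    \item $Y(B,r)\gtrsim p'+\min\big(Y(B',r_0),\,M-r_0\big)$.
    \item If $a-2\sigma$ is large, there is $r^\ast\geq0$, independent of $r$ and $r_0$, such that $C(r^\ast)\gtrsim\frac12a-\sigma$ and
    \[
      Y(B,r)\gtrsim p'+Y(B',r_0)\qquad\text{whenever }r_0\leq r^\ast.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $Y(B,r)\geq Y(B^{(r)},r)$. So we replace $B$ by $B^{(r)}$, keeping the values of $a$ and $\sigma$. Now
  \[
    R(B)\leq r,\qquad a(B)\geq a\geq a',\qquad\min(\delta(B),\delta(B'))\leq\sigma.
  \]
  Set $F(Q)=\#\cZ(B',Q)\cdot\#\cZ(B,Q)$ on the cubes of generation $r$. By Lemma \ref{l:martingale},
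  \begin{equation}\label{eq:Y_through_F}
    Y(B,r)\gtrsim C(r_0)-p-\log\langle F\rangle_{Q_{r_0}}.
  \end{equation}
  Call a pair $(\vec z',\vec z)$ \emph{admissible} if it is counted by $F(Q)$ for some $Q\subset Q_{r_0}$. The vectors of such a pair are primitive, and their images under a matrix from $Q$ have different norms. Hence the angle between the lines they span is $\asymp2^{-s}$ for an integer $s$ with $0\leq s\ll T$.

  \paragraph{Contribution of one pair.}
  Set $\rho_i=\min\big(r_0+s,\max(r_0,D_i')\big)$. Let $P_s$ be the box obtained from $B$ by keeping $h$ and replacing $D_i$ by $D_i^s=\min(D_i,\rho_i)$.

  If $F(Q)$ counts $(\vec z',\vec z)$, then $A_1\vec z'\in2B'$ and $A_1\vec z\in2B$ for all $A_1\in Q$. These conditions confine the $i$-th row of $A_1$ to two slabs. In $Q_{r_0}$ the proportion of such rows is
  \[
    \ll\min\big(1,\,2^{r_0-D_i'},\,2^{r_0-D_i},\,2^{2r_0+s-D_i-D_i'}\big)\leq2^{-(D_i'-r_0)_+-(D_i-\rho_i)_+}.
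  \]
  Thus, the pair contributes $\ll\kappa\,2^{p(P_s)-p}$ to $\langle F\rangle_{Q_{r_0}}$, where $\kappa=2^{p(B'^{(r_0)})-p'}$.

  Fix $\vec z'$, and fix any $A_0\in3Q_{r_0}$ such that $\vec x'=A_0\vec z'\in2B'$. Set $\La_0=\La_{A_0}$ and
  \[
    K_s=\big\{\vec x\in P_s\,\big|\,\operatorname{dist}(\vec x,\R\vec x')\leq2^{h-s}\big\},
    \qquad
    W_s=\big\{\vec x\in P_s\,\big|\,|\vec x|\leq2^{h-s}\big\}.
  \]
  Let $N_s$ be the number of $\vec z$ that form an admissible pair with $\vec z'$ with the given $s$. Each such $\vec z$ equals $t\vec z'+O(2^{h-s})$ with $|t|\ll2^{h-h'}$. For $A_1$ as above, the $i$-th coordinate of $(A_1-A_0)\vec z'$ is $\ll2^{h'-\max(r_0,D_i')}$. Hence that of $(A_1-A_0)\vec z$ is $\ll2^{h-\rho_i}$. So $A_0\vec z\in O(1)K_s$, and
  \[
    N_s\ll\#(\La_0\cap K_s).
  \]

  \paragraph{Small angles.}
  Let us show that for every $s$
  \begin{equation}\label{eq:Xi}
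    2^{p(P_s)}N_s\ll\Xi:=\max_{0\leq s'\leq\sigma}2^{p(P_{s'})}\#(\La_0\cap K_{s'}).
  \end{equation}
  Let $s>\sigma$, $N_s>0$, and $e=p(P_s)-p(P_\sigma)$. As $K_s\subset K_\sigma$, we may assume that $e$ exceeds a large constant. Then $D_i^s-D_i^\sigma$ is large for some $i$. Hence so are $s-\sigma$, $D_i-r_0-\sigma$ and $D_i'-r_0-\sigma$.

  One of the boxes $B,B'$ has $\delta\leq\sigma$, so all its numbers $D_l$ with $l\neq i$ are at most $\sigma$. Take an admissible pair and a matrix $A_1$ from a cube that counts it. The point $\vec x\in\{A_1\vec z,A_1\vec z'\}$ corresponding to this box has $|x_l|/|\vec x|\asymp2^{-D_l}\geq2^{-\sigma}$ for $l\neq i$. The angle $2^{-s}$ is much smaller, so these ratios have the same order for the other point. By the definition of fitting,
  \[
    D_l=D_l'+O(1)\leq\sigma+O(1)\qquad\text{for all }l\neq i.
  \]
  It follows that $\delta(B)=\delta(B')+O(1)$, and then $a(B)\geq a'$ gives $h\geq h'-O(1)$. It also follows that, up to bounded factors, $P_s$ and $P_\sigma$ differ only in the $i$-th side, by the factor $2^e\ll2^{s-\sigma}$. Since also $D_i^s\leq D_i'$, the segment $J=\{t\vec x'\,|\,|t|\leq2^{h-h'}\}$ lies in $O(1)P_s$. Therefore,
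  \[
    K_s\subset O(1)(J+W_s),\qquad J+2^eW_s\subset O(1)K_\sigma.
  \]
  Project $\La_0$ along the primitive vector $\vec x'$ onto a lattice $\Ga$. Let $L$ be the number of points of $\Ga$ in the projection of $O(1)W_s$. Then $N_s\ll2^{h-h'}L$, and one of these $L$ points is nonzero. So the projection of $O(1)2^eW_s$ contains $\gg2^eL$ points of $\Ga$. Each of them has $\gg2^{h-h'}$ preimages in $\La_0\cap O(1)K_\sigma$. Thus $2^eN_s\ll\#(\La_0\cap K_\sigma)$, which proves \eqref{eq:Xi}.

  Summing over $s$ and $\vec z'$, we get
  \begin{equation}\label{eq:mean_of_F}
    \langle F\rangle_{Q_{r_0}}\ll T2^{-p}\sum_{\vec z'\in\cZ(B',Q_{r_0})}\kappa\,\Xi,
  \end{equation}
  where $A_0$ may be chosen separately for each $\vec z'$. Note that
  \begin{equation}\label{eq:kappa_Z}
    \kappa\,\#\cZ(B',Q_{r_0})=2^{C(r_0)-Y(B',r_0)-p'}.
  \end{equation}

  \paragraph{Proof of (i).}
  Set $r_1=r_0+\sigma$ and $P=B^{(r_1)}$. For $s\leq\sigma$ we have $P\subset P_s$. So \eqref{eq:duality} gives $\Xi\ll\#(\La_0^\ast\cap P^\ast)$. For each $\vec z'$ the allowed matrices $A_0$ fill a proportion $\gg\kappa$ of $3Q_{r_0}$. Averaging \eqref{eq:mean_of_F} over them and separating the zero point of $\La_0^\ast$, we obtain
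  \begin{equation}\label{eq:F_and_G}
    \langle F\rangle_{Q_{r_0}}\ll T2^{-p}\Big(2^{C(r_0)-Y(B',r_0)-p'}+G(Q_{r_0})\Big).
  \end{equation}
  Here $G(Q)$ is the mean over $3Q$ of the number of pairs from Lemma \ref{l:means}(ii) for the boxes $2B'$ and $P$.

  Let $m$ be the largest integer with $2^mB'\subset P$. As $R(P)\leq r_1$, we also have $2^mB'^{(r_1)}\subset P$. Hence $dm\leq p(B'^{(r_1)})-p(P)$. Using $d\geq3$, $a'\leq a$ and \eqref{eq:truncation}, we get
  \[
    p(P)+m_+\leq r_1-\tfrac23a-\tfrac13a'=r_0-M.
  \]
  So Lemma \ref{l:means}(ii) gives $\langle G\rangle_\cQ\ll T2^{r_0-M-p'}$. By Lemma \ref{l:martingale},
  \[
    \log G(Q_{r_0})\lesssim C(r_0)+r_0-M-p'.
  \]
  Now (i) follows from \eqref{eq:Y_through_F} and \eqref{eq:F_and_G}.

  \paragraph{Proof of (ii).}
  Let $r^\ast$ be the largest integer not exceeding $a-2\sigma$ such that no box $E$ with
  \begin{equation}\label{eq:forbidden}
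    R(E)\leq r^\ast,\qquad R(E)+p(E)\geq a-2\sigma
  \end{equation}
  contains a nonzero point of $\La^\ast$. The value $0$ has this property, because $a-2\sigma$ is large. If $r^\ast=a-2\sigma$, then $C(r^\ast)\gtrsim\frac12a-\sigma$ by assumption. Otherwise some $E$ with $R(E)=r^\ast+1$ and $p(E)\geq a-2\sigma-R(E)\geq0$ contains a nonzero point of $\La^\ast$. Then Lemma \ref{l:one_box}(i) gives the same bound.

  Let $r_0\leq r^\ast$ and $s\leq\sigma$. Cutting $K_s$ into $O(2^s)$ pieces of diameter $O(2^{h-s})$ and taking differences, we get
  \[
    \#(\La_0\cap K_s)\ll2^s\,\#(\La_0\cap W_s).
  \]
  We have $p(W_s)\geq p(P_s)+s$. Dilate $W_s$ by the least power of $2$ that makes its parameter $p$ at most $p(P_s)+s$, and let $E$ be the dual of the resulting box. Then
  \[
    R(E)=(R(P_s)-s)_+\leq r_0,\qquad p(E)\geq-p(P_s)-s\geq a-R(P_s)-s,
  \]
  where we used $\delta(P_s)\leq\delta(B)$. So $E$ satisfies \eqref{eq:forbidden}, and by \eqref{eq:stability} it contains $O(1)$ points of $\La_0^\ast$. By \eqref{eq:duality}, $\#(\La_0\cap W_s)\ll2^{-p(P_s)-s}$. Thus $\Xi\ll1$, and (ii) follows from \eqref{eq:Y_through_F}, \eqref{eq:mean_of_F}, \eqref{eq:kappa_Z}.
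\end{proof}

\section{Upper bound for $w<1$ and $d\geq3$}\label{sec:upper_main}

Denote by $\cE_w$ the Borel set of matrices $A$ such that $\La_A$ is irrational and $\bar\omega(\La_A)>w$. In this section $0<w<1$ and $c=c(w)$. Set
\[
  \theta=\frac{2w(1-w)}{1+w}\,,\qquad\phi(t)=c(1-t)-(2-c)w=\theta-ct.
\]
We first collect the elementary inequalities that we need.

\begin{lemma}\label{l:numbers}
  \begin{enumerate}[\upshape(i)]
    \item $\theta<\frac{11}{32}$ and $c\theta\leq\frac8{27}$.
    \item $\phi(t)\leq\frac12(1-3t)$ on $[0,\frac29]$, and $\phi(t)\leq\frac3{10}(1-2t)$ on $[\frac29,\frac12]$.
    \item If $c>\frac12$, then $\phi(\frac3{10})\leq\frac{w(1-c)}{2c-1}$.
    \item If $v=\frac{15}{11}w$ and $\lambda=\max(v,\frac12)<c$, then $(c-\lambda)\phi(\frac4{15})<vw(1-c)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The maximum of $\theta$ is $6-4\sqrt2$. The maximum of $c\theta=8w^2(1-w)/(1+w)^3$ is attained at $w=\frac12$.

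  (ii) We have $\phi(0)<\frac12$, $\phi(\frac12)=-\frac12cw^2$, and
  \[
    \frac16-\phi\Big(\frac29\Big)=\frac{(3w-1)^2(4w+3)}{18(1+w)^2}\geq0.
  \]

  (iii) The inequality is equivalent to $9-24w-16w^2+60w^3-5w^4\geq0$. With $y=2w-1$ the left-hand side equals
  \[
    y^2\big(\tfrac{161}{16}+\tfrac{55}4w-\tfrac54w^2\big)+\tfrac54y+\tfrac3{16}\geq10y^2+\tfrac54y+\tfrac3{16}>0.
  \]

  (iv) We have $\phi(\frac4{15})=w(\frac{14}{15}-2w^2)/(1+w)^2\leq\frac{14}{15}w(1-c)(1+w)^2$. The function $(1+w)^2(c-\lambda)/v$ equals $\frac{11}{30}(6-w-w^{-1})$ for $w\leq\frac{11}{30}$, and $\frac{44}{15}-(1+w)^2$ for $w\geq\frac{11}{30}$. Its maximum is $\frac{959}{900}<\frac{15}{14}$.
\end{proof}

\begin{lemma}\label{l:upper_main}
  If $d\geq3$ and $0<w<1$, then $\dim_H\cE_w\leq d^2-c(w)$.
\end{lemma}

\begin{proof}
  Suppose the contrary. Then for some $\cQ$ there is a measure $\mu$ on $\cE_w\cap\cQ$ satisfying \eqref{eq:frostman}. As $c<1$, it vanishes on algebraic hypersurfaces. So we can choose a typical $A$ such that no plane spanned by points of $\La$ has a zero Pl\"ucker coordinate. Take $\vec x_k$ and $B_k$ from Lemma \ref{l:chain}. All indices below are assumed to be large. Our aim is to show that $C(R_k)\geq(1-o(1))S_k$, which contradicts Lemma \ref{l:optimisation}(ii).

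  \paragraph{The bound $C(r)\gtrsim r/2$.}
  Let $\lambda_0=\liminf C(r)/r\geq0$ and $\lambda=\min(\lambda_0,\frac12)$. By Lemma \ref{l:one_box}(i) and \eqref{eq:frostman},
  \begin{equation}\label{eq:single_budget}
    p_k+\lambda a_k\leq(1-\eta)c(a_k+p_k).
  \end{equation}
  In particular, $a_k>0$. Lemma \ref{l:optimisation}(i) gives $p_k+\lambda a_k\gtrsim(\lambda+w\eta)H_{k+1}$.

  Fix a small $\tau>0$. Given $r$, choose $k$ with $H_k\leq(1-\tau)r<H_{k+1}$. If $R_k\leq r$, then $C(r)\gtrsim(\lambda+w\eta)(1-\tau)r$. If $R_k>r$, then $p(B_k^{(r)})\geq r-H_k\geq\tau r$, and Lemma \ref{l:one_box}(i) gives $C(r)\gtrsim\lambda r+(1-\lambda)\tau r$. Hence $\lambda_0>\lambda$. This means that $\lambda=\frac12$ and $c\geq\lambda_0>\frac12$.

  So Lemmas \ref{l:one_box} and \ref{l:main} are available with $\lambda=\frac12$, and we have
  \begin{equation}\label{eq:growth}
    a_k\geq\frac{2w(1-c)}{2c-1}H_{k+1},\qquad p_k+\tfrac12a_k\geq\tfrac12H_{k+1}.
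  \end{equation}
  In particular, $H_{k+1}\ll a_k\leq H_k$. Because of this, in each estimate below we may take $T=H_k$.

  We shall use \eqref{eq:frostman} in the following form. Set $\eta'=\eta cw$. If $j>k$, $0\leq t\leq1$ and $r\leq(1-t)H_{k+1}+p_j+O(1)$, then
  \begin{equation}\label{eq:budget}
    C(r)\leq p_k+p_j+(\phi(t)-\eta')H_{k+1}.
  \end{equation}
  This holds because $p_k$ and $p_j$ are at least $wH_{k+1}-O(1)$.

  \paragraph{Finding a starting index.}
  Let us show that there are arbitrarily large $k$ such that
  \begin{equation}\label{eq:start}
    a_j\geq\tfrac{11}{15}H_k\qquad\text{for all }j\geq k.
  \end{equation}
  Otherwise there is an infinite sequence of indices in which any two neighbours $k<j$ satisfy $a_j<\frac{11}{15}H_{k+1}$. Along it $\delta_j\geq\frac4{15}H_j$, so two coordinates of $\vec x_j$ are $o(|\vec x_j|)$. By the choice of $A$, these points do not eventually lie in one plane. Hence there are arbitrarily large consecutive terms $l<k<j$ of the sequence with $\vec x_l,\vec x_k,\vec x_j$ linearly independent.

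  Set $b=\frac{11}{15}H_{l+1}$ and $v=\frac{15}{11}w$. Then $a_l,a_k\leq b$ and $p_l=vb+O(1)$. Applying \eqref{eq:independent} to $\vec x_l,\vec x_k$, we get $p_k+vb\leq(1-\eta)c(b+p_k)$. Together with \eqref{eq:growth} this yields
  \[
    \big(c-\max(v,\tfrac12)\big)b\geq w(1-c)H_{k+1}.
  \]
  Applying \eqref{eq:independent} to all three points, and then \eqref{eq:budget} with $t=\frac4{15}$, we get $vb\leq\phi(\frac4{15})H_{k+1}$. These two inequalities contradict Lemma \ref{l:numbers}(iv).

  \paragraph{Separation of the numbers $a_k$.}
  Call $k$ \emph{good} if for each $j\geq k$ either $a_j\geq\frac{11}{15}H_k$, or
  \begin{equation}\label{eq:good}
    \tfrac7{10}H_{k-1}\leq a_{k-1}\leq2\phi(1-a_j/H_k)H_k.
  \end{equation}
  In both cases $a_j\geq\frac7{10}H_k$; in the second case this follows from \eqref{eq:growth} and Lemma \ref{l:numbers}(iii). An index satisfying \eqref{eq:start} is good. Let us show that if $k$ is good, then so is $k+1$.

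  We measure all quantities in units of $H_{k+1}$. Let $j>k$ be such that $j=k+1$ or $a_j<\frac{11}{15}$. Denote the boxes $B_k,B_j$ by $B',B$ in such an order that $a'\leq a$, and write $a=1-t$. Set $r=\max(R_k,R_j)$, and let $\sigma,M$ be as in Lemma \ref{l:main}. By \eqref{eq:independent} and \eqref{eq:budget} we have $\phi(t)>0$, so $0\leq t<\frac12$. Moreover,
  \begin{equation}\label{eq:sigma}
    \sigma\leq H_k-a'\leq\tfrac3{10},\qquad\text{and}\qquad\sigma\leq t\ \text{ unless }\ t>\tfrac4{15}.
  \end{equation}
  Indeed, $\sigma\leq\delta_k$ and $a'\geq\frac7{10}H_k$. If $B$ is $B_k$ or $B_{k+1}$, then $\delta(B)\leq t$, and otherwise $t>\frac4{15}$.

  We claim that
  \begin{equation}\label{eq:claim}
    Y(B,r)\gtrsim p'+\min\big(\tfrac12a',\phi(t)\big).
  \end{equation}
  By Lemma \ref{l:one_box}(ii) we have $Y(B',r_0)\gtrsim\min(C(r_0),\frac12a')$. So, by Lemma \ref{l:main}, it suffices to find $r_0\leq r$ such that $C(r_0)\gtrsim\min(\frac12a',\phi(t))$ and either $r_0\leq r^\ast$ or $M-r_0\geq\phi(t)$. We use Lemma \ref{l:numbers}(ii) in each of the three cases.

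  \emph{Case 1: $t\leq\frac29$.} Here $\frac12a-\sigma\geq\frac12(1-3t)\geq\phi(t)$. As $r\geq a$, we can take $r_0=\min(r^\ast,r)$.

  \emph{Case 2: $t>\frac29$ and $a'\geq\frac{11}{15}H_k$.} By \eqref{eq:sigma} we have $\sigma\leq\min(\frac4{11}a',\frac4{15})$, and hence $\sigma\leq t$. Thus,
  \[
    M\geq\tfrac23(1-t)-\tfrac1{12}\sigma\geq\tfrac23-\tfrac34t\geq3\phi(t),
  \]
  and we take $r_0=2\phi(t)$.

  \emph{Case 3: $t>\frac29$ and $a'<\frac{11}{15}H_k$.} Now \eqref{eq:good} holds with $a'$ in place of $a_j$. This implies $\frac12a_{k-1}\leq\frac13(2a'-H_k)$. By \eqref{eq:sigma},
  \[
    M-\tfrac12a_{k-1}\geq\tfrac23a-\sigma+\tfrac13(H_k-a')\geq\tfrac23(1-t-\sigma)\geq\tfrac35(1-2t)\geq2\phi(t).
  \]
  Take $r_0=\phi(t)+\frac12a_{k-1}$. As $a'\leq H_k$, it remains to check that
  \[
    C(r_0)\gtrsim\min\big(\tfrac12H_k,\,r_0-\tfrac12a_{k-1}\big).
  \]
  For $r_0\leq a_{k-1}$ this follows from $C(r_0)\gtrsim\frac12r_0$. For $a_{k-1}\leq r_0\leq R_{k-1}$ we apply Lemma \ref{l:one_box}(i) to $B_{k-1}^{(r_0)}$, which has $p=r_0-a_{k-1}$ because $\delta_{k-1}\leq a_{k-1}$. For $r_0\geq R_{k-1}$ we apply it to $B_{k-1}$ and use \eqref{eq:growth}.

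  Thus, \eqref{eq:claim} is proved. Comparing it with \eqref{eq:Y_and_C} and \eqref{eq:budget}, we get $a'\leq2\phi(t)$. If $B=B_k$, then $\phi(t)=ca_k-(2-c)w\leq\theta H_k$. This gives $\frac7{10}\leq2\theta$, which is false. So $B'=B_k$, and $a_k\leq2\phi(1-a_j)$. This is \eqref{eq:good} for $k+1$, so $k+1$ is good.

  The value $j=k+1$ was always included. Therefore, for all large $k$,
  \begin{equation}\label{eq:separation}
    \delta_k\leq\tfrac37a_k,\qquad\tfrac12a_{k-1}\leq\phi(\delta_k/H_k)H_k=\theta a_k-(c-\theta)\delta_k.
  \end{equation}
  In particular, $a_k$ and $R_k$ are eventually increasing.

  \paragraph{An estimate in early generations.}
  Let us show that
  \begin{equation}\label{eq:profile}
    Y(B_k,r)\gtrsim r-\tfrac12a_{k-1}\qquad\text{for }0\leq r\leq R_{k-1}.
  \end{equation}
  For $r\leq a_{k-1}$ this follows from Lemma \ref{l:one_box}(ii). For larger $r$ take $B'=B_{k-1}^{(r)}$ and $B=B_k$. Then $a'=a_{k-1}$, $\delta'=\delta_{k-1}$ and $p'=r-a'$.

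  In units of $H_k$ put $t=\delta_k$, so that $a'\leq2\phi(t)$. If $t\leq\frac29$, then $a-2\sigma\geq1-3t\geq a'$. If $t>\frac29$, then $a'+2\sigma\leq\frac{13}7a'\leq\frac{13}{21}<a$. In both cases $\frac12a-\sigma\geq\frac12a'$. So Lemma \ref{l:main}(ii) with $r_0=\min(r^\ast,r)$ and Lemma \ref{l:one_box}(ii) give $Y(B_k,r)\gtrsim p'+\frac12a'$. This is \eqref{eq:profile}.

  \paragraph{Additivity.}
  Now apply Lemma \ref{l:main}(ii) to $B'=B_k$ and $B=B_{k+1}$. In units of $H_{k+1}$ put $t=\delta_{k+1}$. By \eqref{eq:frostman} and \eqref{eq:separation},
  \[
    2cr^\ast\gtrsim1-t-2\sigma,\qquad
    \tfrac12a_{k-1}\leq2\theta\phi(t)-(c-\theta)\sigma,\qquad
    0\leq\sigma\leq\min\big(t,\tfrac67\phi(t)\big).
  \]
  Hence $2c\big(r^\ast-\frac12a_{k-1}-\phi(t)\big)\gtrsim\ell(t,\sigma)$, where
  \[
    \ell(t,\sigma)=1-t-2\sigma-2c\big((1+2\theta)\phi(t)-(c-\theta)\sigma\big).
  \]
  This function is affine, and $(t,\sigma)$ lies in a triangle. At its vertices Lemma \ref{l:numbers} gives
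  \begin{gather*}
    \ell(0,0)=1-2c\theta(1+2\theta)>1-\tfrac{16}{27}\cdot\tfrac{27}{16}=0,\qquad
    \ell(\theta/c,0)=1-\theta/c>0,\\
    \begin{aligned}
      (7+6c)\,\ell\Big(\frac{6\theta}{7+6c},\frac{6\theta}{7+6c}\Big)
      &=7+6c-18\theta-2c\theta\big(7+20\phi(\tfrac3{10})\big)\\
      &\geq7+6c-\theta(18+19c)>0.
    \end{aligned}
  \end{gather*}
  So $r^\ast-\frac12a_{k-1}\gtrsim\phi(t)$. If $r^\ast\leq R_{k-1}$, we take $r_0=r^\ast$ and deduce from \eqref{eq:profile} that $Y(B_{k+1},R_{k+1})\gtrsim p_k+\phi(t)$. This contradicts \eqref{eq:Y_and_C} and \eqref{eq:budget}. Hence $r^\ast>R_{k-1}$, and the choice $r_0=R_{k-1}$, $r=R_k$ gives
  \[
    Y(B_{k+1},R_k)\geq(1-o(1))p_k+Y(B_k,R_{k-1}).
  \]
  Summing over $k$ and using \eqref{eq:Y_and_C} and \eqref{eq:Y_monotone}, we obtain $C(R_k)\geq(1-o(1))S_k$. As $R_k\leq H_k+p_k$, this contradicts \eqref{eq:frostman} and Lemma \ref{l:optimisation}(ii).
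\end{proof}

\section{Rank $2$ sublattices and the remaining cases}\label{sec:upper_rest}

\begin{lemma}\label{l:planar}
  Let $d\geq2$ and $0<w<\infty$. The matrices $A\in\cE_w$ for which the points $\vec x_k$ of Lemma \ref{l:chain} can be chosen in one plane form a set of Hausdorff dimension at most $d^2-c(w)$.
\end{lemma}

\begin{proof}
  There are countably many rank $2$ sublattices of $\Z^d$, so we may fix the one that spans the plane. We ignore conditions of codimension $2$, since $c(w)<2$. In particular, we assume that no coordinate vanishes identically on the plane. After one of countably many changes of basis we have
  \[
    \vec x_k=A(m_k,n_k,0,\ldots,0)^\top,\qquad x_{k,i}=A_{i1}(m_k-n_k\xi_i),\qquad|n_k|\asymp2^{h_k},
  \]
  where $A_{i1}\neq0$ and $\xi_i=-A_{i2}/A_{i1}$. We may also assume that at least $d-1$ of the numbers $\xi_i$ are distinct. The distinct $\xi_i$ form a part of a local coordinate system on the corresponding manifold of matrices. So it suffices to bound the codimension of the set of possible tuples $(\xi_i)$.

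  Define $C$ for a measure on the space of these tuples. Lemma \ref{l:martingale} holds there without change. An interval of length $2^{-r_1}$ contains $O(1)$ fractions with denominators $O(2^{r_1/2})$. Suppose that each of $n$ coordinates of a typical tuple is within $O(2^{-r_2})$ of such a fraction, where $r_2\geq r_1$. Taking for $F$ the indicator of this property, we get
  \begin{equation}\label{eq:fractions}
    C(r_2)-C(r_1)\geq n(r_2-r_1)-O(\log r_2).
  \end{equation}

  Suppose first that all the $\xi_i$ are distinct. Then $|\xi_i-m_k/n_k|\ll2^{-H_k-p_k}$ for some $i=i_k$. Set $I_k=[H_k,H_k+p_k]$ and note that $2h_k\leq H_k$. If $k<l$ and $i_k=i_l$, then $H_k+p_k\leq h_k+h_l+O(1)$, because the two fractions are different. So, after shortening all the $I_k$ by a constant, those with the same $i_k$ become disjoint. We apply \eqref{eq:fractions} between consecutive endpoints of these intervals.

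  For $w<1$ we use $I_1,\ldots,I_k$ and get $C(H_k+p_k)\geq(1-o(1))S_k$. By Lemma \ref{l:optimisation}(ii) this excludes \eqref{eq:frostman} with $c=c(w)$. For $w\geq1$ we use $I_{k-1},I_k,I_{k+1}$ and set $r=H_k+p_k$. We get
  \begin{equation}\label{eq:three}
    C(r)\gtrsim p_{k-1}+p_k+(r-H_{k+1})\gtrsim2r-H_{k+1}\gtrsim(2-w^{-1})r,
  \end{equation}
  which again excludes \eqref{eq:frostman}.

  Suppose now that exactly two of the $\xi_i$ coincide. Then $d\geq3$ and $A$ lies on a hypersurface. So we may assume that $w>1$, and we need codimension $1-w^{-1}$ in $\R^{d-1}$. Now $|\xi_i-m_k/n_k|\ll2^{-(H_k+p_k)/2}$ for some $i$. Thus \eqref{eq:fractions} holds with $n=1$ on every subinterval of $I_k'=[\frac23H_k,\frac12(H_k+p_k)]$. If $w\leq3$, the right endpoint $r$ of $I_k'$ satisfies
  \[
    C(r)\gtrsim\Big(1-\frac4{3(1+w)}\Big)r\geq(1-w^{-1})r.
  \]
  If $w>3$, every interval $[r,2r]$ with large $r$ lies in some $I_k'$, and hence $C(r)\gtrsim r$. In both cases Frostman's lemma gives the required codimension.
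\end{proof}

\begin{lemma}\label{l:upper}
  For all $d\geq2$ and $0<w<\infty$ we have $\dim_H\cE_w\leq d^2-c(w)$.
\end{lemma}

\begin{proof}
  By Lemmas \ref{l:upper_main} and \ref{l:planar}, only the case $d\geq3$, $w\geq1$ remains. Suppose that a measure on $\cE_w$ satisfies \eqref{eq:frostman} with $c=c(w)$. The set from Lemma \ref{l:planar} is null for this measure. So there is a typical $A$ for which $\vec x_{k-1},\vec x_k,\vec x_{k+1}$ are linearly independent for infinitely many $k$. For such $k$, relations \eqref{eq:independent} and \eqref{eq:truncation} with $r=H_k+p_k$ give \eqref{eq:three}. This contradicts \eqref{eq:frostman}.
\end{proof}

\section{Constructing a measure}\label{sec:construction}

\begin{lemma}\label{l:construction}
  Let $d\geq2$ and $0<w\leq+\infty$. Every nonempty open subset of $\Gl(d,\R)$ carries a probability measure $\nu$ with the following properties.
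  \begin{enumerate}[\upshape(i)]
    \item For $\nu$-almost every $A$ the lattice $\La_A$ is irrational and $\bar\omega(\La_A)\geq w$.
    \item Every ball of radius $2^{-r}$ has measure at most $2^{-(d^2-c(w))r+o(r)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We choose the scales as follows:
  \[
    \begin{array}{lll}
      H_k=\beta^k,\ \ \beta=2/(1-w), & p_k=wH_{k+1}, & \text{if }w<1;\\[1mm]
      H_k=k!, & p_k=wH_{k+1}, & \text{if }1\leq w<+\infty;\\[1mm]
      H_k=k!, & p_k=\sqrt k\,H_{k+1}, & \text{if }w=+\infty.
    \end{array}
  \]
  Set $h_k=H_k/d$ and $R_k=H_k+p_k$. For $w<1$ we have $R_k=(\beta-1)H_k$ and $\beta^{d-1}\geq d$. Hence in all three cases
  \begin{equation}\label{eq:lacunary}
    \limsup_{k\to\infty}R_{k-d}/h_k<1.
  \end{equation}

  Let $\Sigma(r)$ be the sum of the lengths of the sets $[H_k,R_k]\cap[0,r]$. Then
  \begin{equation}\label{eq:Sigma}
    \Sigma(r)\leq c(w)r+o(r).
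  \end{equation}
  Indeed, for $w<1$ the intervals are disjoint, so the local maxima of $\Sigma(r)/r$ occur at $r=R_k$. They do not exceed $w\beta^2/(\beta-1)^2=c(w)$. For $w\geq1$ and $H_{k+1}\leq r<H_{k+2}$ we have
  \[
    \Sigma(r)\leq o(r)+\min(r,p_k)+r-H_{k+1}\leq(2-w^{-1})r+o(r).
  \]

  Set $n=d-1$. We parametrise matrices with nonzero diagonal entries by these entries and by vectors $\pmb\alpha_1,\ldots,\pmb\alpha_d\in\R^n$. Here $\pmb\alpha_i$ consists of the off-diagonal entries of the $i$-th row divided by $A_{ii}$. The given open set contains a product of cubes in these coordinates. On the diagonal entries we take normalised Lebesgue measure. For $\pmb\alpha_i$ we build a Cantor set, using the large $k\equiv i\pmod d$ and starting from a single cube.

  At stage $k$ we have disjoint cubes $Q\subset\R^n$ of side $2^{-R_{k-d}}$. By Dirichlet's theorem, for each $\pmb\alpha\in Q$ there are $\vec z\in\Z^n$ and $m\in\Z$ with
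  \[
    0<|\vec z|\leq2^{h_k},\qquad|\langle\vec z,\pmb\alpha\rangle+m|\leq2^{-nh_k}.
  \]
  A fixed $\vec z$ serves a proportion $\ll2^{-nh_k}(1+2^{R_{k-d}}/|\vec z|)$ of $Q$. So the vectors with $|\vec z|\leq\e2^{h_k}$ together serve a proportion $\ll\e^n+h_k2^{R_{k-d}-h_k}$. By \eqref{eq:lacunary}, this is less than $\frac12$ for a small fixed $\e$ and large $k$. Thus, half of $Q$ lies within $O(2^{-H_k})$ of the hyperplanes
  \[
    \langle\vec z,\pmb\alpha\rangle+m=0,\qquad0<|\vec z|\leq2^{h_k}.
  \]
  Therefore, we can choose $\asymp2^{n(H_k-R_{k-d})}$ points of $Q$ on these hyperplanes, at distance at least $2^{-H_k}$ from one another and from the boundary of $Q$. Within $2^{-H_k-2}$ of each chosen point we place a group of $\asymp2^{(n-1)p_k}$ disjoint cubes of side $2^{-R_k}$, centred on its hyperplane. We divide the mass of $Q$ equally among all the new cubes.

  Let $\nu_i$ be the limit measure, and let $q$ be the largest mass of a cube $Q$. A ball of radius $2^{-r}$ with $R_{k-d}\leq r\leq H_k$ meets $\ll2^{n(H_k-r)}$ groups. If $H_k\leq r\leq R_k$, it meets $\ll2^{(n-1)(R_k-r)}$ new cubes. In both cases its measure is
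  \[
    \ll q\,2^{-n(r-R_{k-d})+(r-H_k)_+}.
  \]
  There are $O(\log r)$ stages before the scale $2^{-r}$. Hence the product $\nu$ of all the measures constructed gives each ball of radius $2^{-r}$ a mass at most $2^{-d^2r+\Sigma(r)+o(r)}$. With \eqref{eq:Sigma} this proves (ii).

  A fixed hyperplane in $\R^n$ meets a proportion $\ll2^{R_{k-d}-H_k}$ of the groups in each $Q$, so it is $\nu_i$-null. Hence $\nu$-almost every lattice is irrational. Finally, let $A$ belong to the support of $\nu$. Stage $k$ provides a nonzero $\vec x\in\La_A$ with $|\vec x|\ll2^{h_k}$ and $|x_i|\ll2^{h_k-R_k}$. For this point $\Pi(\vec x)\ll2^{-p_k/d}$. Since $p_k/H_{k+1}\to w$, it follows that $\bar\omega(\La_A)\geq w$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

The map $A\mapsto\La_A$ is a local diffeomorphism, so we may compute dimensions in the space of matrices.

The upper bound is trivial for $w=0$. For $w>0$, the matrices of irrational lattices with $\bar\omega\geq w$ belong to $\cE_{w'}$ for every $w'\in(0,w)$. By Lemma \ref{l:upper} and the continuity of $c$, they form a set of dimension at most $d^2-c(w)$.

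For the lower bound, take the measure $\nu$ from Lemma \ref{l:construction} if $w>0$, and Lebesgue measure on a small cube if $w=0$. Every set of Hausdorff dimension less than $d^2-c(w)$ is $\nu$-null. As $c$ is strictly increasing, Lemma \ref{l:upper} shows that $\nu(\cE_{w'})=0$ for every $w'>w$. Hence $\nu$-almost every lattice is irrational and has $\bar\omega=w$. So these lattices form a set of dimension at least $d^2-c(w)$ in the given open set. Theorem \ref{t:main} is proved.

\begin{thebibliography}{99}

\bibitem{german_triviality}
O.\,N.\,German, \emph{On triviality of uniform Diophantine exponents of lattices}, arXiv:2303.16808.

\bibitem{moshchevitin_spectrum}
N.\,Moshchevitin, \emph{On Diophantine exponents of lattices}, arXiv:2512.24913.

\bibitem{german_spectrum}
O.\,N.\,German, \emph{On the spectrum of Diophantine exponents of lattices}, arXiv:2603.06016.

\bibitem{moshchevitin_weak}
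N.\,Moshchevitin, \emph{Weak approximations, Diophantine exponents and two-dimensional lattices}, arXiv:2603.25071.

\bibitem{bugeaud_liao}
Y.\,Bugeaud, L.\,Liao, \emph{Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 1--22.

\bibitem{lutz}
J.\,H.\,Lutz, \emph{Dimension in complexity classes}, SIAM J. Comput. \textbf{32} (2003), 1236--1259.

\bibitem{kklm}
S.\,Kadyrov, D.\,Kleinbock, E.\,Lindenstrauss, G.\,A.\,Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem{cassels}
J.\,W.\,S.\,Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1997.

\bibitem{siegel}
C.\,L.\,Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. \textbf{46} (1945), 340--347.

\bibitem{rogers}
C.\,A.\,Rogers, \emph{Mean values over the space of lattices}, Acta Math. \textbf{94} (1955), 249--287.

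\bibitem{mattila}
P.\,Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
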